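# A SHORT PROOF OF THE EXPANSION OF HIGH MOMENT PARTIAL SUM PROCESSES OF GARCH RESIDUALS

Claude

*Autonomous unpublished manuscript*

Kulperger and Yu showed that the partial sums of $k$th powers of GARCH$(p,q)$ residuals differ from those of the innovations by a drift that is linear in the estimation error. We derive their theorem from the ergodic theorem and two short lemmas, both proved in full. The first uses a scalar recursion to show that a single ratio of conditional variances has a finite second moment. The second uses positivity of coefficients to show that this ratio dominates the gradient, the Taylor remainder and the truncation error. The proof needs no products of random matrices, no moment of the observed process and no condition on the innovation distribution near zero.

## 1. Introduction and results

The GARCH$(p,q)$ model, Bollerslev's [2] extension of the ARCH model of Engle [5], is given by

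$$
X_t=\sigma_t\varepsilon_t,\qquad 
\sigma_t^2=\alpha_0+\sum_{i=1}^p\alpha_iX_{t-i}^2+\sum_{j=1}^q\beta_j\sigma_{t-j}^2 . \tag{1.1}
$$

Here the innovations $\varepsilon_t$, $t\in\mathbb Z$, are i.i.d. with mean 0 and variance 1. We write $\mu_k=E\varepsilon_0^k$ and $\boldsymbol\theta=(\alpha_0,\dots,\alpha_p,\beta_1,\dots,\beta_q)$. As in Kulperger and Yu [9], $\{X_t\}$ is the strictly stationary solution of Bougerol and Picard [3]. Thus $\sigma_t^2$ is a.s. finite and is a fixed measurable function of $(\varepsilon_{t-1},\varepsilon_{t-2},\dots)$. We suppose that

$$
\text{every coordinate of }\boldsymbol\theta\text{ is positive and }\beta_1+\dots+\beta_q<1, \tag{1.2}
$$

which is implied by the interior point condition (1.6) of [9]. The estimator $\hat{\boldsymbol\theta}_n$ is arbitrary, subject to

$$
\sqrt n\,|\hat{\boldsymbol\theta}_n-\boldsymbol\theta|=O_P(1), \tag{1.3}
$$

where $|\cdot|$ is the maximum norm.

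The main result of [9] is an expansion of the partial sums of powers of the residuals. Its proof uses seven lemmas, which in turn draw on the moment estimates of Berkes, Horváth and Kokoszka [1]. The shortest alternative known to us is a direct Taylor expansion, as carried out by Heinemann [7] for full sample moments and the quasi-maximum likelihood estimator. That argument takes as hypotheses a fractional moment of $\sigma_t$, a bound on the effect of initial values, and moment bounds for three local suprema: those of a volatility ratio and of the normalized first and second derivatives of the volatility. For GARCH$(p,q)$ these can be verified by the methods of Francq and Zakoïan [6]. There the fractional moment comes from the negative Lyapunov exponent of a product of random matrices, and the suprema are then estimated using $x/(1+x)\le x^s$. Our aim is to replace all of these estimates by one.

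We first recall the construction of the residuals from [1, 9]. Let $R=\max(p,q)$. For $\mathbf u=(a_0,\dots,a_p,b_1,\dots,b_q)$ with positive coordinates and $\sum_j b_j<1$, put $a_i=0$ for $i>p$ and

$$
c_0(\mathbf u)=\frac{a_0}{1-\sum_jb_j},\qquad 
c_i(\mathbf u)=a_i+\sum_{j=1}^{\min(q,\,i-1)}b_j\,c_{i-j}(\mathbf u),\quad i\ge1. \tag{1.4}
$$

The conditional variance at $\mathbf u$ and its observable truncation are

$$
\sigma_t^2(\mathbf u)=c_0(\mathbf u)+\sum_{i=1}^\infty c_i(\mathbf u)X_{t-i}^2,\qquad 
\bar\sigma_t^2(\mathbf u)=c_0(\mathbf u)+\sum_{i=1}^t c_i(\mathbf u)X_{t-i}^2 .
$$

One has $\sigma_t^2(\boldsymbol\theta)=\sigma_t^2$ a.s. [1]. (Iterating (1.1) gives $\sigma_t^2(\boldsymbol\theta)\le\sigma_t^2$. The difference $r_t$ is stationary and solves $r_t=\sum_j\beta_jr_{t-j}$, so it tends to 0 and must vanish.)

The residuals are $\hat\varepsilon_t=X_t/\bar\sigma_t(\hat{\boldsymbol\theta}_n)$, $1\le t\le n$. It does not matter how they are defined when $\hat{\boldsymbol\theta}_n$ lies outside the above domain, since the probability of this tends to 0. For $0\le u\le1$ let

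$$
\hat S_n^{(k)}(u)=\sum_{t=1}^{[nu]}\hat\varepsilon_t^k,\qquad S_n^{(k)}(u)=\sum_{t=1}^{[nu]}\varepsilon_t^k .
$$

Finally, let $D_t$ be the gradient of $\log\sigma_t^2(\mathbf u)$ at $\mathbf u=\boldsymbol\theta$, and let $\psi(\boldsymbol\theta)=ED_0$. The existence of both is part of what is proved below.

**Theorem 1.1.** *Assume (1.2) and (1.3). For every integer $k\ge1$ with $E|\varepsilon_0|^k<\infty$,*

$$
\sup_{0\le u\le1}\left|\frac{\hat S_n^{(k)}(u)-S_n^{(k)}(u)}{\sqrt n}+\frac{ku\mu_k}{2}\big\langle\psi(\boldsymbol\theta),\sqrt n(\hat{\boldsymbol\theta}_n-\boldsymbol\theta)\big\rangle\right|=o_P(1).
$$

**Remark 1.1.** This is Theorem 1.1 of [9] without their condition (1.14), which asks that $P\{|\varepsilon_0|\le x\}=o(x^\zeta)$ as $x\downarrow0$ for some $\zeta>0$. Francq and Zakoïan [6] had already dispensed with that condition in likelihood theory. Integrated and infinite variance models are covered, as they are in [9].

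We obtain Theorem 1.1 from a termwise expansion whose total error stays bounded.

**Theorem 1.2.** *Under the assumptions of Theorem 1.1,*

$$
\sum_{t=1}^n\left|\hat\varepsilon_t^k-\varepsilon_t^k+\frac k2\,\varepsilon_t^k\langle D_t,\hat{\boldsymbol\theta}_n-\boldsymbol\theta\rangle\right|=O_P(1). \tag{1.5}
$$

**Remark 1.2.** Several ingredients of the proof have precedents.

- Bounding a volatility ratio by a product of functions of the innovations is a GARCH(1,1) technique; see Lee and Hansen [10], Lumsdaine [12] and Jensen and Rahbek [8]. For higher orders, related estimates in matrix form appear in Ling [11] and in Chan and Ng [4].
- Moment bounds like that of Lemma 3.1 are known, and Lemma 3.2 of [9] is one of them. The comparison of $c_i$ at nearby parameter values comes from [1].
- The normalization leading to (3.5) is standard for renewal equations, and Lemma 3.2 is an instance of Cauchy's method of majorants.

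The simplification here consists in reducing every order $(p,q)$ to the scalar inequality (3.6), and in observing that no other moment estimate is then needed.

## 2. Applications

Two applications in [9] follow at once, now without any condition near zero. We assume (1.2) and (1.3) in this section.

**2.1. CUSUM processes.** The drift in Theorem 1.1 is linear in $u$, so it cancels from $\hat S_n^{(k)}(u)-u\hat S_n^{(k)}(1)$. If $\nu_k^2=\operatorname{Var}(\varepsilon_0^k)$ is positive and finite, Donsker's theorem shows that

$$
\frac{\hat S_n^{(k)}(u)-u\hat S_n^{(k)}(1)}{\nu_k\sqrt n},\qquad 0\le u\le 1,
$$

converges weakly in $D[0,1]$ to a Brownian bridge. The innovations may have an atom at 0, as in models with zero returns.

**2.2. Kernel density estimates.** Let $\hat f_n$ and $f_n$ be kernel estimates based on the residuals and on the innovations, with the same Lipschitz kernel and bandwidth $w_n$. Theorem 1.2 and $E|\varepsilon_0D_0|<\infty$ give $\sum_{t\le n}|\hat\varepsilon_t-\varepsilon_t|=O_P(\sqrt n)$. Hence $\sup_x|\hat f_n(x)-f_n(x)|=O_P(n^{-1/2}w_n^{-2})$.

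## 3. Proofs

We prove the theorems first and the two lemmas afterwards. Everything is controlled by the ratio

$$
M_t=\frac{\sigma_t^2(\lambda^2\boldsymbol\theta)}{\sigma_t^2}\ge1 .
$$

Lemma 3.1 provides a number $\lambda\in(1,3/2]$ with $\lambda^2\sum_j\beta_j<1$ and $EM_0^2<\infty$. Fix it, and set

$$
\delta=(\lambda-1)\min_j\theta_j,\qquad \rho=\lambda^{-1/R}<1,\qquad 
x_t(\mathbf h)=\frac{\bar\sigma_t^2(\boldsymbol\theta+\mathbf h)}{\sigma_t^2}-1 .
$$

If $\eta=|\mathbf h|/\delta\le1$, then $\boldsymbol\theta/2\le\boldsymbol\theta+\mathbf h\le\lambda\boldsymbol\theta$ coordinatewise. Lemma 3.2 shows that, for such $\mathbf h$ and all $t\ge1$,

$$
|\langle D_t,\mathbf h\rangle|\le\eta M_t,\qquad 
|x_t(\mathbf h)|\le(\eta+\rho^t)M_t,\qquad 
|x_t(\mathbf h)-\langle D_t,\mathbf h\rangle|\le(\eta^2+\rho^t)M_t. \tag{3.1}
$$

In particular $|D_t|\le M_t/\delta$, so $\psi(\boldsymbol\theta)$ exists. The pair $(M_t,D_t)$ is a fixed function of $(\varepsilon_{t-1},\varepsilon_{t-2},\dots)$. It is therefore independent of $\varepsilon_t$, and the sequence $(\varepsilon_t,M_t,D_t)$ is stationary and ergodic.

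**Proof of Theorem 1.1.** The vectors $\varepsilon_t^kD_t$ are integrable with mean $\mu_k\psi(\boldsymbol\theta)$. By the ergodic theorem, $\sum_{t\le m}\varepsilon_t^kD_t-m\mu_k\psi(\boldsymbol\theta)=o(m)$ a.s. The maximum of the first $n$ terms of an $o(m)$ sequence is $o(n)$, so

$$
\sup_{0\le u\le1}\left|\frac1n\sum_{t=1}^{[nu]}\varepsilon_t^kD_t-u\mu_k\psi(\boldsymbol\theta)\right|\to0\quad\text{a.s.}
$$

By Theorem 1.2, uniformly in $u$,

$$
\frac{\hat S_n^{(k)}(u)-S_n^{(k)}(u)}{\sqrt n}
=-\frac k2\left\langle\frac1n\sum_{t=1}^{[nu]}\varepsilon_t^kD_t,\ \sqrt n(\hat{\boldsymbol\theta}_n-\boldsymbol\theta)\right\rangle+O_P(n^{-1/2}).
$$

The two displays and (1.3) give the result. $\square$

**Proof of Theorem 1.2.** By independence, $Y_t=(1+|\varepsilon_t|^k)M_t^2$ is integrable. By the ergodic theorem its averages converge a.s. to a finite limit, and hence $Y_n=o(n)$. Thus, almost surely,

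$$
\sum_{t=1}^nY_t=O(n),\qquad \max_{1\le t\le n}M_t=o(\sqrt n),\qquad \sum_{t=1}^\infty\rho^tY_t<\infty. \tag{3.2}
$$

The last relation yields a finite random index $\tau$, not depending on $n$, such that $\rho^tM_t\le1/4$ for $t>\tau$.

Take $\mathbf h=\hat{\boldsymbol\theta}_n-\boldsymbol\theta$, so that $\eta=O_P(n^{-1/2})$, and write $x_t=x_t(\mathbf h)$. By (3.2), the event $\{\eta\max_{t\le n}M_t\le1/4\}$ has probability tending to 1, and we work on this event. There $\eta\le1/4$, so (3.1) applies.

For $\tau<t\le n$, (3.1) gives $|x_t|\le1/2$. Also $\hat\varepsilon_t^k=\varepsilon_t^k(1+x_t)^{-k/2}$, and

$$
|(1+x)^{-k/2}-1+kx/2|\le C_kx^2\qquad\text{for }|x|\le1/2 .
$$

By (3.1) again, the $t$th term of (1.5) is at most

$$
|\varepsilon_t|^k\Big(C_kx_t^2+\frac k2\,|x_t-\langle D_t,\mathbf h\rangle|\Big)\le\Big(2C_k+\frac k2\Big)(\eta^2+\rho^t)Y_t .
$$

By (3.2) and $n\eta^2=O_P(1)$, these terms sum to $O_P(1)$.

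For $t\le\min(\tau,n)$, use $\bar\sigma_t^2(\hat{\boldsymbol\theta}_n)\ge\alpha_0/2$ and $|\langle D_t,\mathbf h\rangle|\le1/4$. These terms sum to at most

$$
\sum_{t=1}^{\tau}\Big((2/\alpha_0)^{k/2}|X_t|^k+(1+k/8)|\varepsilon_t|^k\Big),
$$

which is finite and does not depend on $n$. $\square$

Both lemmas use the following property of the coefficients (1.4):

$$
\begin{gathered}
\text{for } i\ge1,\ c_i\text{ is a polynomial with nonnegative coefficients,}\\
\text{and each of its monomials has degree between } i/R\text{ and } i.
\end{gathered} \tag{3.3}
$$

This follows by induction. The term $a_i$ has degree 1 and occurs only for $i\le R$. A monomial of $b_jc_{i-j}$ has degree between $1+(i-j)/R\ge i/R$ and $1+i-j\le i$.

**Lemma 3.1.** *Under (1.2), $EM_0^2<\infty$ for all $\lambda>1$ sufficiently close to 1.*

**Proof.** Write $c_i=c_i(\boldsymbol\theta)$ and assume $\lambda^2\sum_j\beta_j<1$. By (3.3),

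$$
M_t\le\frac{c_0(\lambda^2\boldsymbol\theta)}{c_0}+\sum_{i=1}^\infty\lambda^{2i}\,\frac{c_iX_{t-i}^2}{\sigma_t^2}. \tag{3.4}
$$

Each fraction in the series is at most 1. If $p=0$ or $q=0$, only finitely many are nonzero and we are done. So let $p,q\ge1$. Then every $c_i$ is positive, because $c_1=\alpha_1$ and $c_{i+1}\ge\beta_1c_i$ for $i\ge1$.

Let $z>0$ solve $\sum_j\beta_jz^{-j}=1$. For $i>R$, (1.4) expresses $c_iz^{-i}$ as a weighted average of the $q$ preceding values $c_{i-j}z^{-(i-j)}$, with weights $\beta_jz^{-j}$. Let $A>0$ and $B$ be the least and the greatest of $c_1z^{-1},\dots,c_Rz^{-R}$. By induction,

$$
Az^i\le c_i\le Bz^i\qquad\text{for all } i\ge1. \tag{3.5}
$$

Put $W_t=\sum_{i\ge1}z^iX_{t-i}^2$. Then $AW_t\le\sigma_t^2$, and therefore

$$
W_{t+1}=z(W_t+\sigma_t^2\varepsilon_t^2)\ge z(1+A\varepsilon_t^2)W_t. \tag{3.6}
$$

Start from $W_{t-i+1}\ge zX_{t-i}^2$ and apply (3.6) $i-1$ times. This gives $W_t\ge z^iX_{t-i}^2\prod_{l=1}^{i-1}(1+A\varepsilon_{t-l}^2)$. Hence, by (3.5) and $AW_t\le\sigma_t^2$,

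$$
\frac{c_iX_{t-i}^2}{\sigma_t^2}\le\frac BA\prod_{l=1}^{i-1}\frac1{1+A\varepsilon_{t-l}^2}.
$$

By independence the product has $L^2$ norm $\kappa^{i-1}$, where $\kappa=\|(1+A\varepsilon_0^2)^{-1}\|_2$. Since $\varepsilon_0$ is not a.s. zero, $\kappa<1$. Minkowski's inequality in (3.4) now gives $\|M_0\|_2<\infty$ whenever $\lambda^2\kappa<1$. $\square$

**Lemma 3.2.** *If $M_t<\infty$, then $D_t$ exists and (3.1) holds whenever $\eta=|\mathbf h|/\delta\le1$.*

**Proof.** By (3.3) and the geometric series for $c_0$, the function $\sigma_t^2(\mathbf u)$ is a power series in $\mathbf u$ with nonnegative coefficients. It converges at $\lambda^2\boldsymbol\theta$. Substitute $\mathbf u=\boldsymbol\theta+\mathbf h$ and collect terms by their degree in $\mathbf h$:

$$
\frac{\sigma_t^2(\boldsymbol\theta+\mathbf h)}{\sigma_t^2}=1+\sum_{m=1}^\infty P_m(\mathbf h).
$$

Each $P_m$ is homogeneous of degree $m$, and its coefficients are nonnegative because $\boldsymbol\theta$ is positive. With $\mathbf 1=(1,\dots,1)$ we have $\boldsymbol\theta+\delta\mathbf 1\le\lambda^2\boldsymbol\theta$, so $\sum_mP_m(\delta\mathbf 1)\le M_t$. This justifies the rearrangement for $|\mathbf h|\le\delta$ and identifies $P_1(\mathbf h)=\langle D_t,\mathbf h\rangle$. Since $|P_m(\mathbf h)|\le\eta^mP_m(\delta\mathbf 1)$,

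$$
\sum_{m\ge1}|P_m(\mathbf h)|\le\eta M_t,\qquad \sum_{m\ge2}|P_m(\mathbf h)|\le\eta^2M_t. \tag{3.7}
$$

For the truncation, the lower bound on degrees in (3.3) gives

$$
0\le c_i(\boldsymbol\theta+\mathbf h)\le c_i(\lambda\boldsymbol\theta)\le\rho^i\,c_i(\lambda^2\boldsymbol\theta).
$$

Multiplying by $X_{t-i}^2/\sigma_t^2$ and summing over $i>t$, we obtain

$$
0\le\sum_{m\ge1}P_m(\mathbf h)-x_t(\mathbf h)=\frac{\sigma_t^2(\boldsymbol\theta+\mathbf h)-\bar\sigma_t^2(\boldsymbol\theta+\mathbf h)}{\sigma_t^2}\le\rho^tM_t .
$$

Together with (3.7), this proves all three inequalities in (3.1). $\square$
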